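\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\title[Artin--Schreier covers and Frobenius--stable GR vanishing]
{Artin--Schreier covers obstruct Frobenius--stable Grauert--Riemenschneider vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
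Baudin, Bernasconi and Kawakami proved that Grauert--Riemenschneider vanishing up to nilpotence has 3-fold counterexamples in every characteristic $p>0$, and terminal ones for $p\leq 5$. We give a short proof, based on the observation that the Artin--Schreier cover defining an isolated $\bZ/p\bZ$-quotient singularity never extends to an \'etale cover of a resolution. We also check terminality directly. Neither step uses the Minimal Model Program or requires constructing a resolution.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f\colon Y\to X$ be a resolution of singularities. In characteristic $0$, the Grauert--Riemenschneider (GR) theorem gives $R^if_*\omega_Y=0$ for all $i>0$ \cite{GR70}. In characteristic $p>0$, cones provide counterexamples from dimension $3$ onwards \cite[Example 3.11]{HK15}. For these cones, however, the Cartier operator $C\colon F_*\omega_Y\to\omega_Y$ acts nilpotently on the higher direct images \cite[Proposition 5.18]{BBLSZ}. We write $R^if_*\omega_Y\sim_C0$ when this happens, and the assertion that it happens for all $i>0$ is called \emph{Frobenius--stable GR vanishing}.

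The purpose of this article is to give a simple proof of the following theorem of Baudin, Bernasconi and Kawakami \cite[Theorem 1.1]{BBK}.

\begin{theorem}[see Section \ref{s:counterexample}]\label{thm:main}
Let $p$ be a prime. There is a $\bQ$-factorial affine 3-fold $X$ over $\bF_p$ all of whose resolutions $f\colon Y\to X$ satisfy
\[R^1f_*\omega_Y\not\sim_C0.\]
For $p\leq5$, there is such an $X$ with terminal singularities.
\end{theorem}

\begin{remark}
We claim no novelty for the examples. For arbitrary $p$ we use the 3-fold of \cite[Theorem 5.2]{BBK}. For $p\leq5$ we follow Totaro \cite{Tot19,Tot24}, whose terminal 3-folds are built from Artin's actions of $\bZ/p\bZ$ on surfaces \cite{Art77}.
\end{remark}

Let us recall the original argument. The examples are quotients $X=Z/G$ of a smooth 3-fold by $G=\bZ/p\bZ$, with one singular point $x$. A group cohomology computation modelled on \cite{Fog81} shows that Frobenius is not nilpotent on $H^2_x(X,\cO_X)$. To transfer this to $Y$, the authors prove that $X$ is \emph{$\bF_p$-rational}, meaning that Frobenius is nilpotent on $R^if_*\cO_Y$ for $i>0$, and then apply duality for crystals. The difficult step is $\bF_p$-rationality. For the terminal examples it rests on the Minimal Model Program (MMP) for 3-folds and on the geometry of del Pezzo surfaces. For arbitrary $p$ it rests on a partial resolution, which is shown to have toric singularities by Totaro's criterion \cite[Theorem 2.2]{Tot24}. Later articles such as \cite{Bau25,Kaw26} quote the result from \cite{BBK}, and we know of no other proof.

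We bypass this step by working on $Y$ from the start. Let $E=f^{-1}(x)$. The cover $Z\to X$ defines a $G$-torsor on $Y\setminus E$, and a single monomial valuation shows that this torsor does not extend to $Y$. By Artin--Schreier theory, the obstruction is a non-zero Frobenius-fixed class in $H^2_E(Y,\cO_Y)$. This group is dual to $R^1f_*\omega_Y$ at $x$. The argument uses nothing about the particular action, and so it proves more.

\begin{theorem}[Theorem \ref{thm:quotient}]\label{thm:intro-quotient}
Let $G=\bZ/p\bZ$ act on a smooth affine variety $Z$ of dimension $d\geq3$ over a perfect field of characteristic $p$. Suppose that $G$ fixes a rational point and acts freely elsewhere. Then $R^{d-2}f_*\omega_Y\not\sim_C0$ for every resolution $f\colon Y\to Z/G$.
\end{theorem}

Both ingredients have precedents. The non-extension of the torsor is a special case of the fixed point theorem of Koll\'ar and Szab\'o \cite{KS00}, which we prove directly in our situation. Torsors on a punctured singularity are studied through the Frobenius action on cohomology with supports by Carvajal-Rojas and St\"abler \cite{CS20}. Moreover, for $Y=X$ our obstruction is the class that appears in \cite[Lemma 5.1]{BBK}. Our contribution is to see that ramification forces this class to survive on every resolution.

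\subsection{Terminal and $\bF_p$-rational singularities}

In \cite{BBK}, terminality is quoted from \cite{Tot19,Tot24}, where it is proved by computing (partial) resolutions. To keep our proof self-contained, we replace these computations by a comparison of differents. If $S$ is a smooth surface such that $S/G$ is canonical and $T$ is a smooth curve, each with a single fixed point, then $(S\times T)/G$ is terminal (Proposition \ref{prop:product}).

The examples are also shown in \cite[Theorem 5.2]{BBK} to be $\bF_p$-rational and not Cohen--Macaulay up to nilpotence. These properties are no longer needed for Theorem \ref{thm:main}. We nevertheless recover them, for all the 3-folds of Theorem \ref{thm:intro-quotient}, in Theorem \ref{thm:rational}. Only this supplement uses the existence of resolutions and Witt vector cohomology.

\subsection{Organisation of the article}

Section \ref{s:prelim} collects standard facts on duality and ramification. We prove Theorem \ref{thm:intro-quotient} in Section \ref{s:torsor} and treat terminality in Section \ref{s:terminal}; these two sections are independent of each other. Theorem \ref{thm:main} is deduced in Section \ref{s:counterexample}, and Section \ref{s:rational} contains the supplement.

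\section{Preliminaries}\label{s:prelim}

\subsection{Notations}

\begin{enumerate}
\item We work over a perfect field $k$ of characteristic $p>0$. Varieties are integral, separated and of finite type over $k$. A \emph{resolution} is a projective birational morphism from a regular (hence smooth) variety.
\item The absolute Frobenius, and the maps it induces on cohomology, are denoted by $F$. We call $F$ \emph{locally nilpotent} on a group if each element is killed by a power of $F$.
\item Cohomology with coefficients in $\bF_p$ is \'etale cohomology.
\item We set $G=\bZ/p\bZ=\langle\sigma\rangle$, and $I(g)=\sigma(g)-g$ for a function $g$ on a $G$-variety.
\item A valuation $v$ has valuation ring $(\cO_v,\fm_v)$. Divisorial valuations have value group $\bZ$.
\end{enumerate}

\begin{definition}
A \emph{pointed $G$-variety} $(Z,o)$ is a smooth affine variety $Z$ with an action of $G$ over $k$ which fixes the point $o\in Z(k)$ and no other geometric point.
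\end{definition}

For such a variety, let $\pi\colon Z\to X=Z/G$ be the quotient map and $x=\pi(o)$. Then $X$ is affine, normal and $\bQ$-factorial \cite[Lemma 5.16]{KM98}. Over $X\setminus\{x\}$ the map $\pi$ is an \'etale $G$-torsor, so $X\setminus\{x\}$ is smooth. Since $Z$ is smooth and has a rational point, it is geometrically integral, and hence so is every variety birational to $X$. A product of pointed $G$-varieties, with the diagonal action, is a pointed $G$-variety.

\subsection{Frobenius and the Cartier operator}

We recall a fact from semilinear algebra. It follows from the decomposition of $M$ into a nilpotent part and a part spanned by fixed vectors \cite[\S14]{Mum70}.

\begin{lemma}\label{lem:semilinear}
Let $F$ be a $p$-linear endomorphism of a finite-dimensional vector space $M$ over an algebraically closed field. Then $F-1$ is surjective. If $F-1$ is injective, then $F$ is nilpotent.
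\end{lemma}

On a smooth variety $Y$, the iterated Cartier operator $C^n\colon F^n_*\omega_Y\to\omega_Y$ is the trace of $F^n$. In other words, it is obtained by applying $\mathcal{H}om(-,\omega_Y)$ to the map of vector bundles $\cO_Y\to F^n_*\cO_Y$.

\begin{lemma}\label{lem:duality}
Let $f\colon Y\to X=\Spec A$ be a resolution of a $d$-dimensional variety, and let $E$ be the fibre over a closed point $x$. If $R^{d-i}f_*\omega_Y\sim_C0$, then $F$ is nilpotent on $H^i_E(Y,\cO_Y)$.
\end{lemma}

\begin{proof}
Let $J$ be the injective hull of the $A$-module $k(x)$. As $R\Gamma_E=R\Gamma_x\circ Rf_*$, local duality and Grothendieck duality \cite[V.6.2 and VII.3.3]{Har66} give an isomorphism
\[H^i_E(Y,\mathcal{V})\cong\Hom_A\bigl(H^{d-i}(Y,\mathcal{H}om(\mathcal{V},\omega_Y)),J\bigr),\]
natural in the vector bundle $\mathcal{V}$. By naturality for $\cO_Y\to F^n_*\cO_Y$, the map $F^n$ on $H^i_E(Y,\cO_Y)$ is dual to the map $C^n$ on $H^{d-i}(Y,\omega_Y)$.
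\end{proof}

\subsection{Discrepancies and ramification}

We write $a(v,X)$ for the discrepancy of a divisorial valuation $v$ over a normal $\bQ$-Gorenstein variety $X$. Thus $X$ is \emph{terminal} (resp.~\emph{canonical}) if $a(v,X)>0$ (resp.~$\geq0$) for every exceptional $v$. Smooth varieties are terminal.

Let $Z$ be smooth of dimension $d$, and let $\ord_v$ denote the order of a rational $d$-form along the divisor of $v$. Then $a(v,Z)$ is the order of a generator of $\omega_Z$ at the centre of $v$. For $g_1,\dots,g_d\in k(Z)^\times$ we have
\begin{equation}\label{eq:log}
\ord_v(dg_1\wedge\dots\wedge dg_d)\geq v(g_1)+\dots+v(g_d)-1.
\end{equation}
Indeed, if $\varpi$ is a uniformiser, then $dg_i/g_i$ is the sum of $v(g_i)\,d\varpi/\varpi$ and a regular form. So the wedge product of the $dg_i/g_i$ has at most a simple pole.

The next formula is classical (see e.g.~\cite[Section 3]{Tot24}).

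\begin{lemma}\label{lem:hurwitz}
Let $(Z,o)$ be a pointed $G$-variety of dimension at least $2$ and let $X=Z/G$. Let $v$ be a divisorial valuation of $k(Z)$, and write $v|_{k(X)}=e\bar v$ with $\bar v$ divisorial. If $v$ is not $G$-invariant, then $a(\bar v,X)=a(v,Z)$. If $v$ is $G$-invariant, then $e\in\{1,p\}$ and
\[e\cdot a(\bar v,X)=a(v,Z)-(p-1)\,i(v),\qquad\text{where }\ i(v)=\min_{g\in\cO_v}v(I(g)).\]
\end{lemma}

\begin{proof}
Since $K_Z=\pi^*K_X$, the Riemann--Hurwitz formula gives $a(v,Z)=e\cdot a(\bar v,X)+\delta$, where $\delta$ is the valuation of the different. If $v$ is not invariant, then $\bar v$ has $p$ distinct extensions, so $e=1$ and $\delta=0$.

Otherwise $\cO_v$ is free of prime rank $p$ over $\cO_{\bar v}$, so either $e=p$ or the residue extension has degree $p$. Hence $\cO_v=\cO_{\bar v}[g]$, where $g$ is a uniformiser in the first case and lifts a generator of the residue extension in the second. The different is therefore generated by $\prod_{n=1}^{p-1}(g-\sigma^ng)$. Now $v(g-\sigma^ng)$ is the largest $r$ such that $\sigma^n$ acts trivially on $\cO_v/\fm_v^r$. It equals $i(v)$ because $\sigma^n$ generates $G$.
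\end{proof}

\begin{remark}\label{rem:reduction}
Every divisorial valuation of $k(X)$ is of the form $\bar v$. Since $Z$ and $X\setminus\{x\}$ are smooth, to show that $X$ is terminal or canonical it suffices to consider those $v$ which are $G$-invariant and centred at $o$.
\end{remark}

\section{Artin--Schreier covers and Frobenius--stable GR vanishing}\label{s:torsor}

In this section, $(Z,o)$ is a pointed $G$-variety of dimension $d\geq2$ with quotient $X=\Spec A$. We fix a proper birational morphism of varieties $f\colon Y\to X$ and set $E=f^{-1}(x)$. The pull-back of $\pi$ to $Y\setminus E$ is a $G$-torsor, whose class we denote by
\[\tau\in H^1(Y\setminus E,\bF_p).\]

\begin{lemma}[cf.~\cite{KS00}]\label{lem:no-extension}
The class $\tau$ is not the restriction of a class in $H^1(Y,\bF_p)$.
\end{lemma}

\begin{proof}
Let $\fm$ be the maximal ideal of $\cO_{Z,o}$. As $(\sigma-1)^p=0$, the action of $\sigma$ on $\fm/\fm^2$ is unipotent. So there are regular parameters $z_1,\dots,z_d$ with
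\[I(z_i)\in(z_{i+1},\dots,z_d)+\fm^2.\]
Let $v$ be the monomial valuation on $\widehat{\cO}_{Z,o}=k[[z_1,\dots,z_d]]$ with weights $v(z_i)=d+i$. The weights are increasing, and all are smaller than $v(\fm^2)=2d+2$. Hence $v(I(z_i))>v(z_i)$, so $\sigma$ preserves the lowest weight part of every power series. Passing to fractions, we obtain
\begin{equation}\label{eq:trivial}
\sigma(g)/g\in1+\fm_v\qquad\text{for all }g\in k(Z)^\times.
\end{equation}

The valuation ring $R=\cO_v\cap k(X)$ contains $A$. As $f$ is proper, the generic point of $Y$ extends to a morphism $\Spec R\to Y$. Suppose that $\tau$ extends to $Y$. Then the torsor $\Spec k(Z)\to\Spec k(X)$ extends over $\Spec R$. By Artin--Schreier theory, a $G$-torsor over $\Spec R$ is given by an equation $u^p-u=r$ with $r\in R$. We thus find $u\in k(Z)$ which is integral over $R$ and satisfies $\sigma(u)=u+1$. Integrality gives $v(u)\geq0$, while \eqref{eq:trivial} gives $1/u\in\fm_v$. This is a contradiction.
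\end{proof}

\begin{proposition}\label{prop:fixed}
The Frobenius is not locally nilpotent on $H^2_E(Y,\cO_Y)$.
\end{proposition}

\begin{proof}
Suppose that it is. Cohomology with supports commutes with extension of the base field, and $F(h\otimes\lambda)=F(h)\otimes\lambda^p$, so we may assume that $k$ is algebraically closed.

Since $X$ is normal of dimension at least $2$, we have $H^0(Y,\cO_Y)=A=H^0(Y\setminus E,\cO_Y)$. Thus $H^1_E(Y,\cO_Y)$ is a submodule of the finitely generated $A$-module $H^1(Y,\cO_Y)$. It is supported at $x$, so it has finite dimension over $k$.

The \'etale and Zariski cohomology of $\cO_Y$ agree, with or without supports. Hence the Artin--Schreier sequence $0\to\bF_p\to\cO_Y\xrightarrow{F-1}\cO_Y\to0$ gives an exact sequence
\[H^1_E(Y,\cO_Y)\xrightarrow{F-1}H^1_E(Y,\cO_Y)\to H^2_E(Y,\bF_p)\to H^2_E(Y,\cO_Y)\xrightarrow{F-1}H^2_E(Y,\cO_Y).\]
The first map is surjective by Lemma \ref{lem:semilinear}, and the last one is injective by local nilpotence. Therefore $H^2_E(Y,\bF_p)=0$. The exact sequence
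\begin{equation}\label{eq:localisation}
H^1(Y,\bF_p)\to H^1(Y\setminus E,\bF_p)\xrightarrow{\partial}H^2_E(Y,\bF_p)
\end{equation}
now shows that $\tau$ extends to $Y$, contradicting Lemma \ref{lem:no-extension}.
\end{proof}

\begin{theorem}\label{thm:quotient}
If $f$ is a resolution, then $R^{d-2}f_*\omega_Y\not\sim_C0$.
\end{theorem}

\begin{proof}
Combine Proposition \ref{prop:fixed} with Lemma \ref{lem:duality} for $i=2$.
\end{proof}

\section{Terminal quotient singularities}\label{s:terminal}

\subsection{Reduction from 3-folds to surfaces}

The idea is that multiplying by a curve strictly increases the term $a(v,Z)$ in Lemma \ref{lem:hurwitz}, but does not increase the term $i(v)$.

\begin{proposition}\label{prop:product}
Let $(S,s)$ and $(T,0)$ be pointed $G$-varieties of dimensions $2$ and $1$. If $S/G$ is canonical, then $X=(S\times T)/G$ is terminal.
\end{proposition}

\begin{proof}
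Let $v$ be a $G$-invariant divisorial valuation over $Z=S\times T$ centred at $(s,0)$. By Lemma \ref{lem:hurwitz} and Remark \ref{rem:reduction}, we must show that $a(v,Z)>(p-1)\,i(v)$.

Write $v|_{k(S)}=mw$, where $m\geq1$ and $w$ has value group $\bZ$. Then $w$ is $G$-invariant and centred at $s$. The residue field of $v$ has transcendence degree $2$ over $k$, and at most $1$ over the residue field of $w$. So the latter is not algebraic over $k$, and $w$ is divisorial by Zariski's criterion \cite[Lemma 2.45]{KM98}. Since $S/G$ is canonical and $\cO_w\subset\cO_v$, we have
\[a(w,S)\geq(p-1)\,i(w)\qquad\text{and}\qquad m\cdot i(w)\geq i(v).\]

As $k$ is perfect, $\Omega_{\cO_w/k}$ has a basis $d\varpi,dg$, where $\varpi$ is a uniformiser and $g$ is a unit. A generator $\eta$ of $\omega_S$ at $s$ equals $\varpi^{a(w,S)}d\varpi\wedge dg$ up to a unit of $\cO_w$. If $t$ is a local parameter of $T$ at $0$, then $\eta\wedge dt$ generates $\omega_Z$ at $(s,0)$. By \eqref{eq:log}, we have $\ord_v(d\varpi\wedge dg\wedge dt)\geq m+v(t)-1>0$. Therefore
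\[a(v,Z)>m\cdot a(w,S)\geq(p-1)\,m\cdot i(w)\geq(p-1)\,i(v).\qedhere\]
\end{proof}

\subsection{Three canonical surfaces}

Artin found that certain rational double points in characteristics $2$, $3$ and $5$ are quotients of smooth surface germs by $G$ \cite{Art77}. We need algebraic examples over $\bF_p$, and we verify them by hand.

\begin{example}\label{ex:surfaces}
For $p\leq5$, define an automorphism $\sigma$ of $\bF_p(\alpha,\beta)$ and a point $s\in\mathbb{A}^2(\bF_p)$ as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
p&\sigma(\alpha)&\sigma(\beta)&s\\ \hline
2&1/\alpha&1/\beta&(1,1)\\
3&\beta&1/(\alpha\beta)&(1,1)\\
5&\beta&(1+\beta)/\alpha&(3,3)
\end{array}
\]
For $p=2,3$, this is an automorphism of order $p$ of $S=\mathbb{G}_m^2$. For $p=5$, it permutes cyclically the five functions
\[\alpha,\qquad\beta,\qquad\frac{1+\beta}{\alpha},\qquad\frac{1+\alpha+\beta}{\alpha\beta},\qquad\frac{1+\alpha}{\beta}.\]
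So it is an automorphism of order $5$ of the affine open set $S\subset\mathbb{G}_m^2$ on which they are all invertible, and $s\in S$. The fixed points are given, respectively, by
\[\alpha^2=\beta^2=1;\qquad\quad\alpha=\beta,\ \alpha^3=1;\qquad\quad\alpha=\beta,\ \alpha^2-\alpha-1=(\alpha-3)^2=0.\]
Hence $(S,s)$ is a pointed $G$-variety in all three cases.
\end{example}

\begin{lemma}\label{lem:surfaces}
For the surfaces of Example \ref{ex:surfaces}, the quotient $S/G$ is canonical.
\end{lemma}

\begin{proof}
The nowhere vanishing form $\frac{d\alpha}{\alpha}\wedge\frac{d\beta}{\beta}$ is $G$-invariant. It descends to $(S\setminus\{s\})/G$, so $K_{S/G}\sim0$ and all discrepancies of $S/G$ are integers. By Remark \ref{rem:reduction}, it is enough to show that $a(\bar w,S/G)>-1$ for each $G$-invariant divisorial valuation $w$ centred at $s$.

Let $e$ be the ramification index of $w$. Set $j=i(w)$ if $e=1$, and $j=i(w)-1$ if $e=p$. For any regular parameters $y,z$ at $s$, Lemma \ref{lem:hurwitz} and \eqref{eq:log} give
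\[e\bigl(a(\bar w,S/G)+1\bigr)=a(w,S)+1-(p-1)j\geq w(y)+w(z)-(p-1)j.\]
We may therefore assume that $j>0$, and it suffices to find $y,z$ with $w(y)+w(z)\geq pj$.

The functions $g$ with $\sigma(g)/g\in1+\fm_w^j$ form a subgroup of $k(S)^\times$. This subgroup contains $\cO_w^\times$. It also contains a uniformiser: take an invariant one if $e=1$, and any one if $e=p$. So it is all of $k(S)^\times$, that is,
\begin{equation}\label{eq:jump}
w(I(g))\geq w(g)+j\qquad\text{for all }g\in k(S)^\times.
\end{equation}
We apply \eqref{eq:jump} to $y$ and $z$, noting that $\alpha$ and $\beta$ are units at $s$.

\smallskip
\noindent\emph{Case $p=2$.} Take $y=\alpha-1$ and $z=\beta-1$. Then $I(y)=y^2/\alpha$ and $I(z)=z^2/\beta$. Hence $w(y)\geq j$ and $w(z)\geq j$.

\smallskip
\noindent\emph{Case $p=3$.} Take $y=\alpha-1$ and $z=\beta-\alpha$. Then
\[I(y)=z,\qquad I(z)=\frac{1+\alpha^2\beta+\alpha\beta^2}{\alpha\beta}=\frac{\alpha z^2-y^3}{\alpha\beta}.\]
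So $w(z)\geq w(y)+j$. Both $I(z)$ and $z^2$ have value at least $w(z)+j$, whence $3w(y)\geq w(z)+j\geq w(y)+2j$. Hence $w(y)\geq j$ and $w(z)\geq2j$.

\smallskip
\noindent\emph{Case $p=5$.} Take $y=\alpha-3$ and $z=\beta-\alpha$. Then
\[I(y)=z,\qquad I(z)=\frac{1+\beta-2\alpha\beta+\alpha^2}{\alpha}=-\frac{y(y+2z)}{\alpha}.\]
So $w(z)\geq w(y)+j>w(y)$, whence $2w(y)=w(I(z))\geq w(z)+j\geq w(y)+2j$. Hence $w(y)\geq2j$ and $w(z)\geq3j$.
\end{proof}

\section{The counterexamples}\label{s:counterexample}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ act on $\mathbb{P}^1_{\bF_p}$ by $\sigma(t)=t/(1+t)$, that is, by $\sigma(1/t)=1/t+1$. The only fixed point is $t=0$. Removing the orbit of $t=\infty$, we obtain a pointed $G$-variety $(T,0)$ of dimension one. Set
\[X=\begin{cases}(S\times T)/G&\text{if }p\leq5,\\ (T\times T\times T)/G&\text{if }p>5,\end{cases}\]
where $S$ is the surface of Example \ref{ex:surfaces}. Then $X$ is the quotient of a pointed $G$-variety of dimension $3$, so it is a $\bQ$-factorial affine 3-fold over $\bF_p$. By Theorem \ref{thm:quotient}, every resolution $f\colon Y\to X$ has $R^1f_*\omega_Y\not\sim_C0$. If $p\leq5$, then $X$ is terminal by Lemma \ref{lem:surfaces} and Proposition \ref{prop:product}.
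\end{proof}

\section{$\bF_p$-rationality of 3-fold quotient singularities}\label{s:rational}

We finish with the two further properties recorded in \cite[Theorem 5.2]{BBK}. A normal variety $X$ is \emph{$\bF_p$-rational} if, for some resolution $f\colon Y\to X$, the Frobenius is nilpotent on $R^if_*\cO_Y$ for all $i>0$. It is \emph{Cohen--Macaulay up to nilpotence} if $F$ is locally nilpotent on $H^i_\xi(\cO_{X,\xi})$ for all $\xi\in X$ and all $i<\dim\cO_{X,\xi}$. We use two results which played no role above.

\begin{enumerate}
\item[(a)] A quasi-projective 3-fold over $k$ has a resolution which is an isomorphism over its smooth locus \cite{CP08,CP09}.
\item[(b)] Let $X$ be the quotient of a smooth affine variety by a finite group, and let $f\colon Y\to X$ be a resolution. Then $R^if_*W\cO_Y$ is killed by a power of $p$ for each $i>0$ \cite[Theorem 4.3.3]{CR12}.
\end{enumerate}

The idea of deducing $\bF_p$-vanishing from $p$-adic vanishing in dimension three is taken from \cite[Proposition 6.2]{BBK}; see also \cite{Bau25}.

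\begin{theorem}\label{thm:rational}
Let $(Z,o)$ be a pointed $G$-variety of dimension $3$. Then $X=Z/G$ is $\bF_p$-rational and is not Cohen--Macaulay up to nilpotence.
\end{theorem}

\begin{proof}
The second assertion is Proposition \ref{prop:fixed} with $Y=X$. For the first, choose a resolution $f\colon Y\to X$ as in (a). Its fibres have dimension at most $2$, so $R^if_*\cO_Y=0$ for $i\geq3$. For $i=1,2$, the sheaf $R^if_*\cO_Y$ is coherent and supported at $x$.

\smallskip
\noindent\emph{Step 1: $F$ is nilpotent on $R^1f_*\cO_Y$.} We may assume that $k$ is algebraically closed. Let a superscript $h$ denote base change to the henselisation of $\cO_{X,x}$. Then $Z^h$ is the spectrum of a strictly henselian regular local ring, so $Z^h\setminus\{o\}$ is simply connected by purity of the branch locus. Hence $Y^h\setminus E=(Z^h\setminus\{o\})/G$ has fundamental group $G$, and $H^1(Y^h\setminus E,\bF_p)=\bF_p\cdot\tau$.

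By Lemma \ref{lem:no-extension} and \eqref{eq:localisation}, the class $\partial\tau$ is non-zero in $H^2_E(Y,\bF_p)$. This group equals $H^2_E(Y^h,\bF_p)$ by excision, so the restriction map $H^1(Y^h,\bF_p)\to H^1(Y^h\setminus E,\bF_p)$ is zero. It is also injective, because $Y^h$ is normal. Thus $H^1(Y^h,\bF_p)=0$. By the Artin--Schreier sequence, $F-1$ is injective on the finite-dimensional space $H^1(Y^h,\cO_{Y^h})=H^1(Y,\cO_Y)$. We conclude by Lemma \ref{lem:semilinear}.

\smallskip
\noindent\emph{Step 2: $F$ is nilpotent on $R^2f_*\cO_Y$.} For $U\subset X$ affine open we have $H^3(f^{-1}U,\cO_Y)=0$. Hence the groups $H^3(f^{-1}U,W_n\cO_Y)$ vanish, and the system $\{H^2(f^{-1}U,W_n\cO_Y)\}_n$ has surjective transition maps. Passing to the limit gives $R^3f_*W\cO_Y=0$.

Put $M=R^2f_*W\cO_Y$. The sequence $0\to W\cO_Y\xrightarrow{V}W\cO_Y\to\cO_Y\to0$ then yields an exact sequence of abelian sheaves
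\[R^1f_*\cO_Y\to M\xrightarrow{V}M\to R^2f_*\cO_Y\to0,\]
whose maps commute with $F$. By Step 1, some power $F^r$ kills $\ker V$. By induction, $F^{rN}$ kills $\ker V^N$ for all $N\geq1$. By (b), we can choose $N$ such that $V^NF^N=p^N$ is zero on $M$. Then $F^{rN+N}$ is zero on $M$, and hence on its quotient $R^2f_*\cO_Y$.
\end{proof}

\begin{thebibliography}{BBLSZ25}

\bibitem[Art77]{Art77}
M.~Artin, \emph{Coverings of the rational double points in characteristic $p$}, Complex analysis and algebraic geometry, Iwanami Shoten, Tokyo, 1977, 11--22.

\bibitem[Bau25]{Bau25}
J.~Baudin, \emph{A Grauert--Riemenschneider vanishing theorem for Witt canonical sheaves}, arXiv:2506.14647.

\bibitem[BBK23]{BBK}
J.~Baudin, F.~Bernasconi and T.~Kawakami, \emph{The Frobenius--stable version of the Grauert--Riemenschneider vanishing theorem fails}, arXiv:2312.13456.

\bibitem[BBLSZ25]{BBLSZ}
B.~Bhatt, M.~Blickle, G.~Lyubeznik, A.~K.~Singh and W.~Zhang, \emph{Applications of perverse sheaves in commutative algebra}, J. Reine Angew. Math. (2025).

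\bibitem[CP08]{CP08}
V.~Cossart and O.~Piltant, \emph{Resolution of singularities of threefolds in positive characteristic I}, J. Algebra \textbf{320} (2008), 1051--1082.

\bibitem[CP09]{CP09}
V.~Cossart and O.~Piltant, \emph{Resolution of singularities of threefolds in positive characteristic II}, J. Algebra \textbf{321} (2009), 1836--1976.

\bibitem[CR12]{CR12}
A.~Chatzistamatiou and K.~R\"ulling, \emph{Hodge--Witt cohomology and Witt-rational singularities}, Doc. Math. \textbf{17} (2012), 663--781.

\bibitem[CS20]{CS20}
J.~Carvajal-Rojas and A.~St\"abler, \emph{On the local \'etale fundamental group of KLT threefold singularities}, with an appendix by J.~Koll\'ar, arXiv:2004.07628.

\bibitem[Fog81]{Fog81}
J.~Fogarty, \emph{On the depth of local rings of invariants of cyclic groups}, Proc. Amer. Math. Soc. \textbf{83} (1981), 448--452.

\bibitem[GR70]{GR70}
H.~Grauert and O.~Riemenschneider, \emph{Verschwindungss\"atze f\"ur analytische Kohomologiegruppen auf komplexen R\"aumen}, Invent. Math. \textbf{11} (1970), 263--292.

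\bibitem[Har66]{Har66}
R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Mathematics 20, Springer, 1966.

\bibitem[HK15]{HK15}
C.~D.~Hacon and S.~J.~Kov\'acs, \emph{Generic vanishing fails for singular varieties and in characteristic $p>0$}, Recent advances in algebraic geometry, London Math. Soc. Lecture Note Ser. 417, 2015, 240--253.

\bibitem[Kaw26]{Kaw26}
T.~Kawakami, \emph{Local vanishing for $F$-pure threefolds}, arXiv:2604.14760.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

\bibitem[KS00]{KS00}
J.~Koll\'ar and E.~Szab\'o, \emph{Fixed points of group actions and rational maps}, appendix to Z.~Reichstein and B.~Youssin, \emph{Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, Canad. J. Math. \textbf{52} (2000), 1018--1056.

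\bibitem[Mum70]{Mum70}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Tot19]{Tot19}
B.~Totaro, \emph{The failure of Kodaira vanishing for Fano varieties, and terminal singularities that are not Cohen--Macaulay}, J. Algebraic Geom. \textbf{28} (2019), 751--771.

\bibitem[Tot24]{Tot24}
B.~Totaro, \emph{Terminal 3-folds that are not Cohen--Macaulay}, arXiv:2407.02608.

\end{thebibliography}

\end{document}
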